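\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Rigidity of flag manifolds via the Serre relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

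\begin{abstract}
Kleiner, M\"uller and Xie proved that for $n\geq 4$, a Sobolev mapping of the
manifold of complete flags in $\R^n$ whose Pansu differential is almost
everywhere invertible is projective, up to duality. We give a short elementary
proof. It replaces their Pullback Theorem by the identity $(\ad X)^2=0$ for
simple root vectors $X$, and it applies to continuous $W^{1,1}_{\loc}$-mappings.
The method also gives their complex and quaternionic theorems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{KMX}, which classifies
the nondegenerate Sobolev mappings of the real flag manifold. We begin with the
objects in the statement; precise definitions are in Section~\ref{sec_prelim}.

Let $N$ be the group of unipotent upper triangular real $n\times n$ matrices.
Grading its Lie algebra $\fn=\oplus_k V_k$ by superdiagonals makes $N$ a Carnot
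group, whose homogeneous dimension we call $\nu$. This group is the local model
for the manifold $\Fl$ of complete flags $W_1\subset\dots\subset W_{n-1}$ in
$\R^n$. The evident symmetries of $\Fl$ are the elements of $\GL(n,\R)$ and the
duality
\[
\psi(W_1,\dots,W_{n-1})=(W_{n-1}^\perp,\dots,W_1^\perp).
\]
As in \cite{KMX}, Sobolev mappings are continuous by definition.

\begin{theorem}\label{thm_main}
Let $n\geq4$ and $p\geq1$, and let $f:U\to\Fl$ be a $W^{1,p}_{\loc}$-mapping on a
connected open set $U\subset\Fl$. Assume that at almost every point the Pansu
differential of $f$ exists and is an isomorphism. Then there are $g\in\GL(n,\R)$
and $\eps\in\{0,1\}$ such that $f=\psi^\eps\circ g$ on $U$.
\end{theorem}

The case $p>\nu$ is \cite[Theorem 1.1]{KMX}. A quasiconformal homeomorphism lies
in $W^{1,p}_{\loc}$ for some $p>\nu$ \cite{HK} and has an invertible Pansu
differential almost everywhere \cite{Pansu}. Thus one recovers the following two
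results of \cite{KMX}.

\begin{corollary}
For $n\geq 4$, every quasiconformal homeomorphism between domains in $\Fl$ extends
to a map $\psi^\eps\circ g$.
\end{corollary}

\begin{theorem}\label{thm_global}
For $n\geq4$, every quasiconformal homeomorphism of $N$ onto itself is a graded
automorphism followed by a left translation.
\end{theorem}

\subsection*{Background and historical notes}
For smooth contact maps, rigidity is part of the theory of Tanaka and Yamaguchi
\cite{Tanaka,Yamaguchi}. Cowling, De Mari, Kor\'anyi and Reimann
\cite{CDKR1,CDKR2} treated $C^2$ maps, and Lelmi \cite{Lelmi} showed that $C^1$
contact maps of any rigid Carnot group are smooth. These proofs go through contact
vector fields. For Sobolev mappings there is an additional difficulty. The Pansu
differential either preserves or reverses the order of the simple root directions,
and a priori the choice depends only measurably on the point. Kleiner, M\"uller
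and Xie excluded this oscillation. They report in \cite[Section 1]{KMX} that
Cowling had earlier proved rigidity assuming its absence. When $n=3$, oscillation
occurs even for bilipschitz maps \cite{KMSX}.

Without oscillation the problem is a local form of the fundamental theorem of
projective geometry. Results of that kind, under various hypotheses, are in
\cite{Shiffman,CCDEM,McCallum} and \cite[Section 4]{KMX}.

\subsection*{Discussion of the proof}
We keep the two steps of \cite{KMX}, and give a different argument for each.

The first step excludes oscillation. In \cite{KMX} this depends on the Pullback
Theorem of \cite{KMX1}, which relates Pansu pullback to exterior differentiation
and is applied to differential forms chosen separately for $n=4$ and $n\geq5$. We
use only the fact that a simple root vector $X$ satisfies $[X,[X,Y]]=0$ for all
$Y\in\fn$. It implies that if a function is constant along $X$, then its
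horizontal derivatives are affine along $X$. Applied to three matrix entries of
$f$, this shows that along almost every line in a simple root direction, the type
of the differential is decided by the vanishing of a rational function of one
variable. So the type cannot change.

The second step shows that $f$ is projective. The last column of $f$ defines a map
of $\R^{n-1}$ which sends an open family of lines to lines. After normalizing its
derivative at one generic point, this map has the form $z/\lambda(z)$, and
collinearity says that the second differences of $\lambda$ vanish. This takes the
place of the projective frames, the blow-up, and the inductive propagation argument
in \cite[Section 4]{KMX}.

The proof of Theorem~\ref{thm_main} uses only linear algebra, Fubini's theorem and
basic facts about distributions. Several of its ingredients have precedents. The
statements of Corollary~\ref{cor_aut} and Proposition~\ref{prop_osc} come from
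\cite{KMX}, as does the plan of proving that a characteristic function has no
horizontal derivatives. The identity $[X,[X,Y]]=0$ is a form of the Serre
relations, and second order equations along root directions were used for
multicontact vector fields in \cite{CDKR1,CDKR2}. Here such equations are applied
to the derivatives of the mapping itself, before it is known to be multicontact.

\subsection*{Organization of the paper}
Sections~\ref{sec_prelim}--\ref{sec_proof} contain the whole proof of
Theorem~\ref{thm_main}. The remaining two sections are supplements.
Section~\ref{sec_CH} treats $\CC$ and $\HH$, and Section~\ref{sec_global} proves
Theorem~\ref{thm_global}.

\section{Preliminaries}\label{sec_prelim}

\subsection{The group $N$ and the flag manifold}

\subsubsection*{Notation}
We write $E_{jk}$ for the matrix units and $x_k$ for the $k$th column of a matrix
$x$. The matrices $X_i=E_{i,i+1}$, $1\leq i\leq n-1$, form a basis of $V_1$ and
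generate $\fn$. The dilation $\delta_r$ multiplies the $k$th superdiagonal by
$r^k$. An element $Y\in\fn$ defines the left invariant vector field
\[
\D_Yh(x)=\tfrac{d}{dt}\big|_{t=0}\,h(x\exp tY),
\]
and $[\D_X,\D_Y]=\D_{[X,Y]}$. We abbreviate $\D_{X_i}$ to $\D_i$.

\subsubsection*{The flag manifold}
For $x\in N$ let $\alpha(x)$ be the flag with $W_j=\Span(x_{n-j+1},\dots,x_n)$. By
Gaussian elimination, $\alpha$ is a diffeomorphism onto a dense open subset of
$\Fl$. We use the maps $g\circ\alpha$, $g\in\GL(n,\R)$, as charts.

Right multiplication by $\exp(tX_i)=I+tX_i$ adds $tx_i$ to the column $x_{i+1}$, so
it moves $W_{n-i}$ and no other subspace. Thus $\D_i$ is tangent to the circles in
$\Fl$ along which only $W_{n-i}$ varies. Every $g\in\GL(n,\R)$ permutes these
circles. Hence the map $g_N=\alpha^{-1}\circ g\circ\alpha$, which is a
diffeomorphism between dense open subsets of $N$, preserves each line field
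$\R\D_i$.

\subsubsection*{Automorphisms}
Let $\Pi$ be the permutation matrix with $\Pi e_k=e_{n+1-k}$. Then
$\tau(x)=\Pi(x^t)^{-1}\Pi$ is a graded automorphism of $N$ whose differential sends
$X_i$ to $-X_{n-i}$. Since $(gW)^\perp=(g^t)^{-1}W^\perp$ for every subspace $W$,
\begin{equation}\label{eq_tau}
\psi\circ g=(g^t)^{-1}\circ\psi,\qquad \alpha\circ\tau=\Pi\circ\psi\circ\alpha .
\end{equation}
In particular the maps $\psi^\eps\circ g$ form a group $\Gamma$ of real analytic
diffeomorphisms of $\Fl$.

\begin{lemma}\label{lem_serre}
Let $n\geq4$ and $X\in V_1$. Then $(\ad X)^2=0$ on $\fn$ if and only if $X$ is a
multiple of some $X_i$.
\end{lemma}

\begin{proof}
We have $(\ad X)^2Y=X^2Y-2XYX+YX^2$. This vanishes for $X=X_i$, because $X_i^2=0$
and $X_iYX_i=Y_{i+1,i}X_i=0$.

Conversely, let $X=\sum t_iX_i$ satisfy $(\ad X)^2=0$. For $Y=\sum s_iX_i$ and
$1\leq k\leq n-3$, the $(k,k+3)$ entry of $(\ad X)^2Y$ is
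\[
t_kt_{k+1}s_{k+2}-2t_ks_{k+1}t_{k+2}+s_kt_{k+1}t_{k+2}.
\]
As the $s_i$ are arbitrary and $n\geq4$, all products $t_it_{i+1}$ vanish. So
$X^2=0$, and therefore $XYX=0$ for all $Y\in\fn$. Taking $Y=E_{i+1,j}$ gives
$t_it_j=0$ for $j\geq i+2$. Thus at most one $t_i$ is nonzero.
\end{proof}

\begin{corollary}\label{cor_aut}
If $n\geq4$ and $\phi$ is a graded automorphism of $\fn$, then
$\phi(X_i)=a_iX_{\sigma(i)}$, where $a_i\neq0$ and $\sigma$ is either the identity
or the reflection $i\mapsto n-i$.
\end{corollary}

\begin{proof}
By the lemma, $\phi$ permutes the lines $\R X_i$. The permutation preserves
adjacency of indices, since $[X_i,X_j]\neq0$ exactly when $|i-j|=1$.
\end{proof}

\subsection{Sobolev mappings}
Let $\Omega\subset N$ be open. Derivatives are taken in the sense of distributions.
An \emph{$X_i$-segment} is a component of the intersection of $\Omega$ with a line
$t\mapsto x(I+tX_i)$. Requiring $x_{i,i+1}=0$ makes $(x,t)$ a system of coordinates
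on $N$ in which $\D_i=\D/\D t$. So the following standard facts hold for
$h\in L^1_{\loc}(\Omega)$, where functions on a segment are identified if they
agree almost everywhere.
\begin{enumerate}
\item[(a)] $\D_ih=0$ if and only if $h$ is constant on almost every $X_i$-segment.
If $\D_i^2h=0$, then $h$ is affine in $t$ on almost every $X_i$-segment.
\item[(b)] If $h$ is continuous and $\D_ih\in L^1_{\loc}$, then on almost every
$X_i$-segment $h$ is locally absolutely continuous with derivative $\D_ih$. In
particular the chain rule holds for postcomposition with smooth maps.
\item[(c)] If $\D_ih=0$ for all $i$, then $h$ is locally constant, since the
iterated brackets of the $\D_i$ span the tangent bundle.
\end{enumerate}

We use the definitions of \cite[Section 2.2]{KMX}, allowing any $p\geq1$. A
continuous map $f:\Omega\to N$ is a \emph{$W^{1,p}_{\loc}$-mapping} if the
derivatives $\D_i(\varphi\circ f)$ are bounded by a single $L^p_{\loc}$ function as
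$\varphi$ ranges over the $1$-Lipschitz functions for the Carnot--Carath\'eodory
distance. Smooth compactly supported functions are Lipschitz, so the matrix valued
function $f$ then has $\D_if\in L^1_{\loc}$. The \emph{Pansu differential} of $f$
at $x$, if it exists, is the graded homomorphism given by the locally uniform limit
\[
z\longmapsto\lim_{r\to0^+}\delta_{1/r}\big(f(x)^{-1}f(x\,\delta_rz)\big).
\]
We call $f$ \emph{nondegenerate} if this exists and is an isomorphism for almost
every $x$. For mappings of $\Fl$ these notions are read in the charts
$g\circ\alpha$. By the chain rule, nondegeneracy does not depend on the charts.

Let $\phi:\fn\to\fn$ be induced by the Pansu differential at $x$. Taking $z=I+X_i$
gives
\[
f(x)^{-1}f\big(x(I+rX_i)\big)=\delta_r\big(\exp\phi(X_i)+o(1)\big)
=I+r\phi(X_i)+o(r).
\]
By (b) and Corollary~\ref{cor_aut}, a nondegenerate $W^{1,p}_{\loc}$-mapping with
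$n\geq4$ therefore satisfies, almost everywhere,
\begin{equation}\label{eq_system}
\D_if=a_i\,fX_{\sigma(i)},\qquad a_i\neq0\qquad(1\leq i\leq n-1).
\end{equation}
Here $fX_{\sigma(i)}$ is a matrix product, and both $a_i$ and $\sigma$ depend on
the point. This system is all that we shall use.

\begin{definition}
Let $n\geq2$. A continuous map $f:\Omega\to N$ is \emph{weakly multicontact} if
$\D_if=a_ifX_i$ for every $i$, where $a_i\in L^1_{\loc}(\Omega)$ is nonzero almost
everywhere.
\end{definition}

For example, the maps $g_N$ are weakly multicontact, with $a_i$ smooth and nowhere
zero.

\section{Sobolev mappings and the preservation of root directions}\label{sec_osc}

In this section we show that $\sigma$ in \eqref{eq_system} is constant.

\begin{proposition}\label{prop_osc}
Let $n\geq4$, let $\Omega\subset N$ be open and connected, and let $f:\Omega\to N$
be a nondegenerate $W^{1,p}_{\loc}$-mapping. Then $f$ or $\tau\circ f$ is weakly
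multicontact.
\end{proposition}

\begin{lemma}\label{lem_affine}
Let $h\in L^1_{\loc}(\Omega)$ and $Y\in\fn$. If $\D_jh=0$ and
$\D_Yh\in L^1_{\loc}$, then $\D_Yh$ is affine on almost every $X_j$-segment.
\end{lemma}

\begin{proof}
Since $[X_j,[X_j,Y]]=0$, we have
$\D_j^2\D_Yh=2\D_j\D_Y\D_jh-\D_Y\D_j^2h=0$ as distributions. Now apply (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_osc}]
Consider the entries $u=f_{12}$, $v=f_{23}$ and $w=f_{13}$. By \eqref{eq_system},
\begin{equation}\label{eq_uvw}
\D_iu=\begin{cases}a_i&\text{if }\sigma(i)=1,\\0&\text{otherwise,}\end{cases}
\qquad
\D_iv=\begin{cases}a_i&\text{if }\sigma(i)=2,\\0&\text{otherwise,}\end{cases}
\qquad
\D_iw=u\,\D_iv .
\end{equation}
Let $S$ be the set where $\sigma=\id$. Up to null sets,
\begin{equation}\label{eq_S}
S=\{\D_1u\neq0\}=\{\D_{n-1}u=0\}.
\end{equation}
We claim that for each $j$, the characteristic function $\chi_S$ is constant on
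almost every $X_j$-segment.

\emph{Case 1: $1<j<n-1$.} Here $\sigma(j)\neq1$ for both choices of $\sigma$, so
$\D_ju=0$. By Lemma~\ref{lem_affine}, $\D_1u$ is affine on almost every
$X_j$-segment. An affine function vanishes identically or at no more than one
point, so the claim follows from \eqref{eq_S}.

\emph{Case 2: $j\in\{1,n-1\}$.} Since $n\geq4$, we have $\sigma(j)\neq2$ for both
choices of $\sigma$, so $\D_jv=\D_jw=0$. Put $Y=X_1+\dots+X_{n-1}$. By
Lemma~\ref{lem_affine}, on almost every $X_j$-segment $\D_Yv$ and $\D_Yw$ are
affine functions $\ell_1(t)$ and $\ell_2(t)$. By \eqref{eq_uvw}, $\D_Yv\neq0$ and
$\D_Yw=u\,\D_Yv$ almost everywhere. So on almost every segment $\ell_1\not\equiv0$
and, by (b),
\[
u=\ell_2/\ell_1,\qquad \D_ju=c/\ell_1^2
\]
for a constant $c$. Thus $\D_ju$ vanishes almost everywhere or almost nowhere on
the segment, and the claim again follows from \eqref{eq_S}.

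By (a) and (c), $\chi_S$ is constant on $\Omega$. If $\chi_S=1$, then $f$ is weakly
multicontact. If $\chi_S=0$, then $\tau\circ f$ is, by the chain rule.
\end{proof}

\section{Rigidity for weakly multicontact maps}\label{sec_rigid}

\begin{proposition}\label{prop_rigid}
Let $n\geq3$ and let $f:\Omega\to N$ be weakly multicontact. Then every point of
$\Omega$ has a neighborhood on which $\alpha\circ f=g\circ\alpha$ for some
$g\in\GL(n,\R)$.
\end{proposition}

We need two lemmas. The first reduces the problem to the last column.

\begin{lemma}\label{lem_column}
Let $n\geq2$ and let $f$ be weakly multicontact on a nonempty open set. Then the
values of the column $f_n$ span $\R^n$, and $f$ is the only weakly multicontact map
on this set with last column $f_n$.
\end{lemma}

\begin{proof}
The columns satisfy $\D_kf_{k+1}=a_kf_k$. So a linear form which annihilates all
values of $f_{k+1}$ annihilates all values of $f_k$. If it annihilates $f_n$, it
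therefore annihilates every column of an invertible matrix, and is zero. Next, the
$k$th entry of $f_k$ is $1$, so almost everywhere $f_k$ is the vector
$\D_kf_{k+1}$ divided by its $k$th entry. Thus $f_{k+1}$ determines $f_k$.
\end{proof}

By a \emph{cone} we mean a nonempty open subset of $\R^m\setminus\{0\}$ which is
invariant under multiplication by nonzero scalars.

\begin{lemma}\label{lem_lambda}
Let $m\geq2$, let $C\subset\R^m$ be a cone, and let $\lambda$ be a continuous
nowhere zero function on an open ball in $\R^m$. If $z\mapsto z/\lambda(z)$ maps
every segment with direction in $C$ into a line, then $\lambda$ is affine.
\end{lemma}

\begin{proof}
Let $h\in C$, let $z\pm h$ lie in the ball, and suppose first that $z$ and $h$ are
linearly independent. The images of $z-h$, $z$, $z+h$ are collinear, so the three
vectors
\[
\big(z+kh,\ \lambda(z+kh)\big)\in\R^{m+1},\qquad k=-1,0,1,
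\]
are linearly dependent. Their first $m$ coordinates force the coefficients of the
relation to be proportional to $(1,-2,1)$. Hence
\[
\lambda(z-h)-2\lambda(z)+\lambda(z+h)=0 .
\]
By continuity this also holds when $z$ and $h$ are dependent. So the second
distributional derivative of $\lambda$ vanishes in every direction $h\in C$. As $C$
is open, the Hessian of $\lambda$ is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_rigid}]
Put $m=n-1$, let $N'$ be the group of unipotent upper triangular $m\times m$
matrices, and write
\[
x=\begin{pmatrix}x'&y\\0&1\end{pmatrix},\qquad
f=\begin{pmatrix}f'&F\\0&1\end{pmatrix},\qquad x',f'\in N',\quad y,F\in\R^m .
\]
Let $\xi(x')$ and $\eta(x',y)$ be the last columns of $x'$ and $f'$. Both have last
entry $1$. We may assume that $\Omega=\Omega'\times B$, where $\Omega'\subset N'$
is open and connected, and $B$ is a ball centered at the $y$-coordinate $\bar y$ of
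the given point. Then $C=\{t\,\xi(x')\mid t\neq0,\ x'\in\Omega'\}$ is a cone.

The fields $\D_1,\dots,\D_{m-1}$ are those of $N'$, acting on $x'$ alone, while
$\D_m$ differentiates in $y$ in the direction $\xi(x')$. The equations for $f$
become
\begin{equation}\label{eq_blocks}
\begin{aligned}
\D_if'&=a_if'X_i,&\qquad \D_iF&=0\qquad(i<m),\\
\D_mf'&=0,&\D_mF&=a_m\eta .
\end{aligned}
\end{equation}

\emph{Step 1: $F$ maps segments with direction in $C$ into lines.}
As in (c), the first row of \eqref{eq_blocks} shows that $F$ depends only on $y$.
By the second row, on almost every $X_m$-segment $\eta$ is constant and the
derivative of $F$ is parallel to $\eta$. Integrating and using continuity, we get
\begin{equation}\label{eq_lines}
F\big(y+t\xi(x')\big)-F(y)\in\R\,\eta(x',y)
\end{equation}
whenever $x'\in\Omega'$ and $y,\,y+t\xi(x')\in B$.

\emph{Step 2: at almost every point, $F$ acts linearly on directions.}
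For $\varphi\in C_c^\infty(\Omega')$, the equation $\D_mF=a_m\eta$ shows that the
derivative of $F$ in the direction $\int\varphi\,\xi\,dx'$ is the function
$\int\varphi\,a_m\eta\,dx'\in L^1_{\loc}(B)$. These directions span $\R^m$. Hence
$DF\in L^1_{\loc}(B)$, and
\[
DF(y)\,\xi(x')=a_m(x',y)\,\eta(x',y)\neq0
\]
almost everywhere. Call $y\in B$ \emph{good} if this holds for almost every $x'$,
and $f'(\cdot,y):\Omega'\to N'$ is weakly multicontact. By \eqref{eq_blocks} and
Fubini's theorem, almost every $y$ is good.

Let $y$ be good. The range of $DF(y)$ contains $\eta(x',y)$ for almost every $x'$,
hence for every $x'$. So $DF(y)$ is invertible, by Lemma~\ref{lem_column} applied
to $f'(\cdot,y)$. By continuity in $x'$,
\begin{equation}\label{eq_directions}
\R\,\eta(x',y)=\R\,DF(y)\,\xi(x')\qquad\text{for all }x'\in\Omega'.
\end{equation}

\emph{Step 3: $F$ is projective near $\bar y$.}
Since $DF\neq0$ almost everywhere, $F$ is not constant on the nonempty open set
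$B\cap(\bar y-C)$. So there is a good point $y_0$ with $\bar y-y_0\in C$ and
$F(y_0)\neq F(\bar y)$. Put $A=DF(y_0)$. Choose a ball $B_0\subset C$ centered at
$\bar y-y_0$ such that $y_0+B_0\subset B$ and $F\neq F(y_0)$ on $y_0+B_0$. By
\eqref{eq_lines} and \eqref{eq_directions} at $y_0$, for $z\in B_0$ the vector
$F(y_0+z)-F(y_0)$ is a nonzero multiple of $Az$. That is,
\[
A^{-1}\big(F(y_0+z)-F(y_0)\big)=z/\lambda(z)\qquad(z\in B_0),
\]
with $\lambda$ continuous and nowhere zero. By Step 1 and Lemma~\ref{lem_lambda},
$\lambda$ is affine. Consequently $\lambda(y-y_0)\,(F(y),1)$ is an affine function
of $y\in y_0+B_0$. As $x_n=(y,1)$ and $f_n=(F,1)$, there is an $n\times n$ matrix
$g$ with
\begin{equation}\label{eq_g}
\lambda(y-y_0)\,f_n(x)=g\,x_n
\end{equation}
on the neighborhood $\Omega_0=\Omega'\times(y_0+B_0)$ of the given point.

\emph{Step 4: the other columns.}
By Lemma~\ref{lem_column}, the values of $f_n$ on $\Omega_0$ span $\R^n$, so $g$ is
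invertible. On the dense open subset of $\Omega_0$ where $g_N$ is defined, $f$ and
$g_N$ have the same last column by \eqref{eq_g}. By Lemma~\ref{lem_column} they
agree there. By continuity, $\alpha\circ f=g\circ\alpha$ on $\Omega_0$.
\end{proof}

\section{The proof of Theorem~\ref{thm_main}}\label{sec_proof}

Near a given point of $U$, choose $g_1,g_2\in\GL(n,\R)$ so that
$\tilde f=(g_2\circ\alpha)^{-1}\circ f\circ(g_1\circ\alpha)$ is a nondegenerate
$W^{1,p}_{\loc}$-mapping on a connected open subset of $N$. By
Proposition~\ref{prop_osc}, $\tau^\eps\circ\tilde f$ is weakly multicontact for
some $\eps\in\{0,1\}$. Proposition~\ref{prop_rigid} and \eqref{eq_tau} then give
$g\in\GL(n,\R)$ with
\[
(\Pi\circ\psi)^\eps\circ g_2^{-1}\circ f\circ g_1=g
\]
near the corresponding point. So $f$ agrees near each point of $U$ with an element
of $\Gamma$. By analyticity, two elements of $\Gamma$ which agree on a nonempty
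open set are equal. Since $U$ is connected, $f$ agrees with a single element of
$\Gamma$ on all of $U$. \qed

\section{The complex and quaternionic cases}\label{sec_CH}

Let $\F=\CC$ or $\HH$, and regard $\F^n$ as a right vector space. Define $N$, $\Fl$,
$\psi$ and $\tau$ over $\F$, using Hermitian complements and conjugate transposes.
The following theorem is also due to Kleiner, M\"uller and Xie
\cite[Section 6]{KMX}.

\begin{theorem}
Let $p>\nu$, and suppose that $\F=\CC$ and $n\geq4$, or that $\F=\HH$ and $n\geq3$.
Then a nondegenerate $W^{1,p}_{\loc}$-mapping from a connected open subset of $\Fl$
to $\Fl$ has the form $\psi^\eps\circ g$ with $g\in\GL(n,\F)$, possibly followed by
complex conjugation if $\F=\CC$.
\end{theorem}

We follow the proof above, using the directions $qX_i$, $0\neq q\in\F$, in place of
$X_i$. The additional arguments are as follows.

\subsection{Changes to Section~\ref{sec_prelim}}
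For $n\geq4$, the proof of Lemma~\ref{lem_serre}, with real $s_i$, characterizes
the set $\bigcup_i\F X_i$. Now let $n=3$ and $\F=\HH$. If $b,c\neq0$, the
centralizer of $bX_1+cX_2$ in $V_1$ is $\{bqX_1+qcX_2\mid q\in\HH\}$. It is not
abelian, because the elements given by $q$ and $q'$ have bracket
$b(qq'-q'q)cE_{13}$. The centralizer of $bX_i$ in $V_1$ is $\HH X_i$, which is
abelian. So in all cases graded automorphisms permute the spaces $\F X_i$, and
\eqref{eq_system} becomes
\[
\D_{qX_i}f=f\,a_i(q)X_{\sigma(i)},
\]
where $a_i:\F\to\F$ is a real linear bijection at almost every point. Weakly
multicontact maps are those with $\sigma=\id$.

\subsection{Changes to Section~\ref{sec_osc}}
For $n\geq4$ only Case 2 changes. There $u=\ell_2\ell_1^{-1}$, and the real
coordinates of $u$ are rational functions of $t$. So again its derivative vanishes
almost everywhere or almost nowhere on the segment.

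For $n=3$ and $\F=\HH$ we use Liouville's theorem in Reshetnyak's form
\cite{Reshetnyak}: a continuous $W^{1,4}_{\loc}$ map from a domain in $\R^4$ to
$\R^4$ whose derivative lies in $[0,\infty)\cdot\mathrm{SO}(4)$ almost everywhere
is constant or M\"obius. On $S$, the bracket relations show that $a_1(q)a_2(q')$
depends only on $qq'$. Hence $q\mapsto a_1(1)^{-1}a_1(q)=a_2(q)a_2(1)^{-1}$ is an
automorphism of $\HH$, and so is inner. Thus $a_1$ and $a_2$ have the form
$q\mapsto bqc$, and are orientation preserving similarities. For $j=1,2$, the
derivative of $f_{j,j+1}$ along the cosets $x\exp(\HH X_j)$ is $\chi_Sa_j$. By the
theorems of Fubini and Liouville, $\chi_S$ is locally constant on almost every such
coset. So all its horizontal derivatives vanish, and it is constant.

\subsection{Changes to Sections~\ref{sec_rigid} and \ref{sec_proof}}
Spans, lines and cones are now taken over $\F$. Lemma~\ref{lem_column} holds because
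$\D_kf_{k+1}=f_k\,a_k(1)$. Step 1 gives $F(y+\xi q)-F(y)\in\eta\F$. Step 2 gives
$DF(y)(\xi q)=\eta\,a_m(q)$, so at a good point $y_0$ the real linear map
$A=DF(y_0)$ is bijective, and $A(\xi\F)=\eta\F$ for all $x'$.

Before Step 3 we make $A$ linear over $\F$. For $z\in C$ write
$A(zq)=A(z)\theta_z(q)$. If $z,z'$ are independent and lie in a ball contained in
$C$, then $z+z'\in C$ and $Az,Az'$ are independent, so
$\theta_z=\theta_{z+z'}=\theta_{z'}$. Hence $\theta_z=\theta$ is constant on the
ball. By real linearity $A(zq)=A(z)\theta(q)$ for all $z$, and $\theta$ is an
automorphism of the real algebra $\F$. If $\F=\CC$, we arrange $\theta=\id$ by
composing $f$ with complex conjugation if necessary. If $\F=\HH$, then
$\theta(q)=cqc^{-1}$ for some $c$. We replace $A$ by $z\mapsto A(z)c$, which is
$\HH$-linear and acts on lines in the same way.

Step 3 now produces a map $z\mapsto z\lambda(z)^{-1}$, and the proof of
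Lemma~\ref{lem_lambda} shows that $\lambda$ is real affine. Apply the same argument
to the three points $z$, $z+h$, $z+hq$, with $h\in C$ small and independent of $z$.
It gives
\[
\lambda(z+hq)-\lambda(z)=\big(\lambda(z+h)-\lambda(z)\big)q .
\]
So $\lambda$ is affine over $\F$, and $f_n(x)\lambda(y-y_0)=gx_n$ for a matrix $g$
over $\F$. Step 4 and Section~\ref{sec_proof} are unchanged, except that complex
conjugation is added to $\Gamma$ when $\F=\CC$. \qed

\section{Global quasiconformal homeomorphisms}\label{sec_global}

We return to the real case. The following argument applies to every nondegenerate
$W^{1,p}_{\loc}$-mapping $f:N\to N$.

\begin{proof}[Proof of Theorem~\ref{thm_global}]
After composing with $\tau$ if necessary, Propositions~\ref{prop_osc} and
\ref{prop_rigid} and analyticity give $f=g_N$ on all of $N$. So the functions
$a_i=\D_if_{i,i+1}$ are smooth and nowhere zero. For $j\neq i$ we have
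$\D_jf_{i,i+1}=0$. By Lemma~\ref{lem_affine}, $a_i$ is affine on every $X_j$-line,
and having no zero it is constant there. On an $X_i$-line, $f_{i,i+1}$ is a
fractional linear function, because $g$ maps the projective line of
$W_{n-i+1}/W_{n-i-1}$ projectively onto its image. It has no pole, so it is affine,
and $a_i$ is constant on this line too. By (c), each $a_i$ is constant.

Let $\Phi$ be conjugation by a diagonal matrix which multiplies each $X_i$ by
$a_i$. Then $\D_i\Phi=a_i\Phi X_i$, so every $\D_i$ annihilates
$x\mapsto f(x)\Phi(x)^{-1}$. Therefore $f(x)=f(I)\Phi(x)$.
\end{proof}

\begin{thebibliography}{CDKR05}

\bibitem[\v{C}+07]{CCDEM}
A.~\v{C}ap, M.~Cowling, F.~De Mari, M.~Eastwood and R.~McCallum,
\emph{The Heisenberg group, $\mathrm{SL}(3,\R)$, and rigidity},
Lect. Notes Ser. Inst. Math. Sci. Natl. Univ. Singap. 12, World Scientific, 2007.

\bibitem[CDKR02]{CDKR1}
M.~Cowling, F.~De Mari, A.~Kor\'anyi and H.~M. Reimann,
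\emph{Contact and conformal maps on Iwasawa $N$ groups},
Rend. Lincei Mat. Appl. \textbf{13} (2002), 219--232.

\bibitem[CDKR05]{CDKR2}
M.~Cowling, F.~De Mari, A.~Kor\'anyi and H.~M. Reimann,
\emph{Contact and conformal maps in parabolic geometry.~I},
Geom. Dedicata \textbf{111} (2005), 65--86.

\bibitem[HK98]{HK}
J.~Heinonen and P.~Koskela,
\emph{Quasiconformal maps in metric spaces with controlled geometry},
Acta Math. \textbf{181} (1998), 1--61.

\bibitem[KMSX26]{KMSX}
B.~Kleiner, S.~M\"uller, L.~Sz\'ekelyhidi Jr. and X.~Xie,
\emph{Sobolev mappings of Euclidean space and product structure},
arXiv:2603.05979.

\bibitem[KMX20]{KMX1}
B.~Kleiner, S.~M\"uller and X.~Xie,
\emph{Pansu pullback and rigidity of mappings between Carnot groups},
arXiv:2004.09271.

\bibitem[KMX22]{KMX}
B.~Kleiner, S.~M\"uller and X.~Xie,
\emph{Rigidity of flag manifolds}, arXiv:2201.01648.

\bibitem[Lel20]{Lelmi}
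J.~Lelmi,
\emph{On the smoothness of $C^1$-contact maps in $C^\infty$-rigid Carnot groups},
arXiv:2006.06772.

\bibitem[McC10]{McCallum}
R.~McCallum,
\emph{A local-to-global result for topological spherical buildings},
arXiv:1009.4249.

\bibitem[Pan89]{Pansu}
P.~Pansu,
\emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces
sym\'etriques de rang un}, Ann. of Math. \textbf{129} (1989), 1--60.

\bibitem[Res67]{Reshetnyak}
Yu.~G. Reshetnyak,
\emph{Liouville's theorem on conformal mappings for minimal regularity
assumptions}, Siberian Math. J. \textbf{8} (1967), 631--634.

\bibitem[Shi95]{Shiffman}
B.~Shiffman,
\emph{Synthetic projective geometry and Poincar\'e's theorem on automorphisms of
the ball}, Enseign. Math. \textbf{41} (1995), 201--215.

\bibitem[Tan70]{Tanaka}
N.~Tanaka,
\emph{On differential systems, graded Lie algebras and pseudo-groups},
J. Math. Kyoto Univ. \textbf{10} (1970), 1--82.

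\bibitem[Yam93]{Yamaguchi}
K.~Yamaguchi,
\emph{Differential systems associated with simple graded Lie algebras},
Adv. Stud. Pure Math. \textbf{22} (1993), 413--494.

\end{thebibliography}

\end{document}
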